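# Extinction in the Virgin Island Model: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hutzenthaler's criterion for extinction of the Virgin Island Model and of his formula for the limit law of the total mass. One identity expresses the conditional Laplace transform of all future emigration as a product over the present islands. Lévy's martingale convergence theorem then settles the subcritical, critical and supercritical cases together.

*AMS subject classifications:* 60K35, 60J80, 92D25.

## 1 Introduction

The question behind this note is when a system of locally regulated diffusions, coupled by migration, loses all of its mass. Hutzenthaler and Wakolbinger (2007) [5] found a sufficient condition for local extinction. To study global extinction, Hutzenthaler (2009) [3] introduced the Virgin Island Model, in which no island is colonized twice. He showed in [4] that, for suitable coefficients, its total mass dominates that of the interacting system. The resulting condition for global extinction rests on the main result of [3], Theorem 2 there. We give a new proof of that theorem under its original assumptions.

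We first recall the model. The mass on the initial island solves

$$dY_t=\big(h(Y_t)-a(Y_t)\big)\,dt+\sqrt{2g(Y_t)}\,dB_t,\tag{1}$$

where $B$ is a standard Brownian motion and $a$ is the emigration rate. We write $\mathbf P^y$ and $\mathbf E^y$ when $Y_0=y$. Let $S$ be the scale function of $Y$ with $S(0)=0$ and $S'(0)=1$, and let $T_y$ be the first positive time at which a path equals $y$.

All other islands carry excursions from zero. An excursion is a continuous path $\chi\colon\mathbb R\to[0,\infty)$ which is positive on an interval $(0,T_0)$, $0<T_0\le\infty$, and zero elsewhere. The excursion measure $Q$, called $Q_Y$ in [3], is the $\sigma$-finite measure of Pitman and Yor [14]; see also [2]. We use only the following part of its definition.

> **(Q)** For every $\varepsilon>0$ we have $Q(T_\varepsilon<\infty)=1/S(\varepsilon)$. Under $Q(\,\cdot\mid T_\varepsilon<\infty)$, the path $(\chi_{T_\varepsilon+t})_{t\ge0}$ is distributed as $Y$ under $\mathbf P^\varepsilon$ and is independent of the path up to time $T_\varepsilon$.

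We identify an island with its mass path $\eta=(\eta_t)_{t\ge0}$. Thus an island colonized at time $r$ has the form $\eta_t=\chi_{t-r}$. Let $Q_r$ be the image of $Q$ under this delay. Generation zero is $\mathcal V^{(0)}=\{Y\}$. Each island $\eta$ independently founds a Poisson process of daughter islands with intensity $\int_0^\infty a(\eta_r)Q_r\,dr$. We regard each generation $\mathcal V^{(n)}$ as a point process. By superposition, given $\mathcal H_n:=\sigma(\mathcal V^{(0)},\dots,\mathcal V^{(n)})$, the generation $\mathcal V^{(n+1)}$ is a Poisson process with intensity

$$\int_0^\infty\alpha_n(r)\,Q_r\,dr,\qquad\text{where}\quad\alpha_n(r):=\sum_{\eta\in\mathcal V^{(n)}}a(\eta_r).\tag{2}$$

Let $\mathcal V$ consist of the islands of all generations. The total mass is $V_t:=\sum_{\eta\in\mathcal V}\eta_t$.

Our proof studies the emigration that is still to come at time $t$,

$$Z(t):=\sum_{n\ge0}\int_t^\infty\alpha_n(r)\,dr .$$

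Unlike $V_t$, this quantity is monotone in $t$. For $z>0$ define

$$A(\eta):=\int_0^\infty a(\eta_r)\,dr,\qquad k(z):=\int\big(1-e^{-zA}\big)\,dQ,\qquad u_z(y):=-\log\mathbf E^ye^{-zA(Y)}.\tag{3}$$

Let $\mathcal F_t$ be the history up to time $t$. We show that, whenever $\lambda:=z-k(z)$ is positive,

$$\mathbf E^x\big[e^{-\lambda Z(t)}\,\big|\,\mathcal F_t\big]=\exp\Big(-\sum_{\eta\in\mathcal V}u_z(\eta_t)\Big).\tag{4}$$

At $t=0$ this identity yields the probability that $Z(0)$ is finite. As $t\to\infty$, its left-hand side tends to the indicator of that event. So the sum on the right tends to $0$ or to $\infty$, and elementary bounds on $u_z$ carry this over to $V_t$.

The proof in [3], the only earlier one known to us, derives a nonlinear integral equation for the Laplace transform of $V_t$. Four estimates show that the upper limit of the solution is finite, that it is at most the largest fixed point of $k$, and, in the supercritical case, that the lower limit is positive and at least this fixed point. To apply them, [3] proves that $\int\chi_t\,Q(d\chi)$ is bounded in $t$ and tends to zero. That step uses the diffusion conditioned to go to infinity, moment bounds and interchanges of limits (Lemmas 9.7 and 9.9–9.11 there). We need neither the integral equation nor any estimate of $Q$ at a fixed time. In exchange we use the Markov property of the islands, whereas [3] also treats non-Markovian islands counted with random characteristics.

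Several ideas are borrowed. The function $k$, the use of generations as a time coordinate and the computation of $\int A\,dQ$ from the Green function come from [3]. The total emigrations of successive generations form a branching process in the sense of Jiřina (1958) [8]. Bertoin (2010) [1] uses such a process for trees of alleles, and Pardoux and Wakolbinger (2011) [13] relate these trees to the Virgin Island Model. The relation $z=\lambda+k(z)$ is a continuous-mass form of the classical equation for the total progeny, see Otter (1949) [12]. Products over a population as in (4) are familiar from the multiplicative martingales of Neveu (1988) [11]. Jagers (1992) [7] derives a dichotomy between extinction and explosion from Lévy's theorem. The contribution of this note is to pass from generations to real time by means of (4).

## 2 Main result

The first assumption ensures that (1) has a unique non-exploding strong solution in $[0,\infty)$, see Chapter IV of [6]. This solution is a strong Markov process which stays at zero once it is there.

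**Assumption 2.1.** The functions $a,h,g\colon[0,\infty)\to\mathbb R$ are locally Lipschitz continuous and vanish at zero, and $g>0$ on $(0,\infty)$. As $y\to\infty$ we have $\max(h(y),0)+\sqrt{g(y)}=O(y)$. There are $c_1,c_2>0$ with $c_1y\le a(y)\le c_2y$ for all $y\ge0$.

The second assumption allows us to normalize the scale function at zero.

**Assumption 2.2.** The integral $\int_\varepsilon^1\frac{h(y)-a(y)}{g(y)}\,dy$ converges to a finite limit as $\varepsilon\downarrow0$.

The scale density, the scale function and the speed measure are then

$$s(y):=\exp\Big(-\int_0^y\frac{h(w)-a(w)}{g(w)}\,dw\Big),\qquad S(y):=\int_0^ys(w)\,dw,\qquad m(dy):=\frac{dy}{g(y)s(y)}.$$

The function $s$ is positive and continuous on $[0,\infty)$, and $s(0)=1$.

**Assumption 2.3.** Both $\int_0^1S\,dm$ and $\int_1^\infty a\,dm$ are finite.

Together, these are Assumptions 2.1–2.4 of [3], which are stated there with a constant multiple of $s$. Since $S(y)\sim y$ at zero and $a(y)\le c_2y$, they imply

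$$\theta:=\int_0^\infty\frac{a(y)}{g(y)s(y)}\,dy<\infty.$$

**Theorem 1.** *Assume 2.1, 2.2 and 2.3. If $\theta>1$, then $k$ has exactly one fixed point $q$ in $(0,\infty)$. If $\theta\le1$, put $q:=0$. For every $x\ge0$, as $t\to\infty$, the total mass $V_t$ converges in $\mathbf P^x$-probability in the space $[0,\infty]$ to*

$$V_\infty:=\begin{cases}0&\text{if }\int_0^\infty V_r\,dr<\infty,\\ \infty&\text{otherwise,}\end{cases}$$

*and*

$$\mathbf P^x(V_\infty=0)=1-\mathbf P^x(V_\infty=\infty)=\mathbf E^x\exp\Big(-q\int_0^\infty a(Y_r)\,dr\Big).\tag{5}$$

*In particular, for $x>0$, the total mass tends to zero in probability if and only if $\theta\le1$.*

**Remark.** Theorem 2 of [3] consists of the last sentence and of convergence in distribution to the law (5), with the same $q$. Convergence in probability for $\theta>1$ and the description of the event $\{V_\infty=0\}$ are by-products of our proof.

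## 3 Outline

Section 4 proves (4) from two properties of the island dynamics. Section 5 verifies these properties and bounds $u_z$; it uses no result of Section 4. Section 6 combines the two parts.

Besides the classical exit formulas (9) and (10) for diffusions, we use the following standard facts. Let $\Pi$ be a Poisson process whose intensity $\mu$ is a countable sum of finite measures, see Chapters 2, 3 and 5 of [10].

- The restrictions of $\Pi$ to disjoint sets are independent Poisson processes, and measurable images of $\Pi$ are Poisson processes.
- For measurable $f\ge0$ we have Campbell's formula $\mathbf E\sum_{p\in\Pi}f(p)=\int f\,d\mu$ and the exponential formula $\mathbf E\exp(-\sum_{p\in\Pi}f(p))=\exp(-\int(1-e^{-f})\,d\mu)$.
- Suppose that the points are pairs $(p,w)$ and that $\mu(dp,dw)=\nu(dp)K(p,dw)$ with a probability kernel $K$. Given the process of first coordinates, the second coordinates are independent with laws $K(p,\cdot)$. This is the marking theorem.

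We also use Lévy's theorem in the following form. If $\sigma$-algebras $\mathcal G_n$ increase and generate $\mathcal G$, then

$$\xi_n\to\xi\text{ in }L^1\quad\Longrightarrow\quad\mathbf E[\xi_n\mid\mathcal G_n]\to\mathbf E[\xi\mid\mathcal G]\text{ in }L^1.\tag{6}$$

This follows from the usual case $\xi_n=\xi$ because conditional expectation is an $L^1$-contraction. Throughout, $e^{-\infty}:=0$.

## 4 Branching structure of the future emigration

Fix $x\ge0$ and write $\mathbf E$ for $\mathbf E^x$. The two properties we need are collected in the next assumption. Lemma 5.1 will derive it from Assumptions 2.1–2.3.

**Assumption 4.1.**

(a) The integral $\int A\,dQ$ is finite, and $\mathbf E^yA(Y)<\infty$ for all $y\ge0$.

(b) For all $t>0$ and all measurable functionals $F,G\ge0$,

$$\int F(\chi|_{[0,t]})\,G(\chi_{t+\cdot})\,Q(d\chi)=\int F(\chi|_{[0,t]})\,\mathbf E^{\chi_t}G(Y)\,Q(d\chi).$$

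We first check that only finite mass emigrates in finite time.

**Lemma 4.1.** *Assume 4.1. Almost surely, $\sum_n\int_0^t\alpha_n(r)\,dr<\infty$ for all $t\ge0$.*

*Proof.* By dominated convergence, there is a $\beta>0$ such that

$$\rho:=\int\int_0^\infty e^{-\beta r}a(\chi_r)\,dr\,Q(d\chi)<1.$$

Campbell's formula and (2) give

$$\mathbf E\int_0^\infty e^{-\beta r}\alpha_{n+1}(r)\,dr=\rho\;\mathbf E\int_0^\infty e^{-\beta r}\alpha_n(r)\,dr.$$

Hence $\sum_n\int_0^\infty e^{-\beta r}\alpha_n(r)\,dr$ has mean at most $\mathbf EA(Y)/(1-\rho)<\infty$. ∎

Next we define the history at time $t$. Let $\Pi_0^t:=Y|_{[0,t]}$. For $n\ge1$, let $\Pi_n^t$ be the point process of the restrictions $\eta|_{[0,t]}$ of those $\eta\in\mathcal V^{(n)}$ which are colonized strictly before $t$. These are exactly the islands of $\mathcal V^{(n)}$ which do not vanish identically on $[0,t]$. Put $\mathcal F_t:=\sigma(\Pi_n^t:n\ge0)$. Then $\mathcal F_t$ increases with $t$, and $\mathcal F_0$ is trivial. The function $\alpha_n|_{[0,t]}$ is determined by $\Pi_n^t$.

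**Lemma 4.2.** *Assume 4.1. Let $z>0$ satisfy $\lambda:=z-k(z)>0$. Then (4) holds almost surely for every fixed $t\ge0$.*

*Proof.* Write

$$Z_n:=\int_t^\infty\alpha_n(r)\,dr,\qquad W_n:=\sum_{\eta\in\mathcal V^{(n)}}u_z(\eta_t),\qquad\mathcal G_n:=\sigma(\Pi_0^t,\dots,\Pi_n^t).$$

Condition on $\mathcal H_n$, and split $\mathcal V^{(n+1)}$ into two independent Poisson processes according to the colonization time $r$.

The islands with $r\ge t$ have intensity $\int_t^\infty\alpha_n(r)Q_r\,dr$. Each of them contributes its whole emigration $A(\eta)$ to $Z_{n+1}$. By the exponential formula, their joint contribution has Laplace transform $e^{-k(z)Z_n}$ at $z$. They add nothing to $W_{n+1}$, because $\eta_t=0$ and $u_z(0)=0$. In particular, $W_{n+1}$ is a function of $\Pi_{n+1}^t$.

The islands with $r<t$ have intensity $\int_0^t\alpha_n(r)Q_r\,dr$. Apply Assumption 4.1(b) at time $t-r$ and the marking theorem. Given $\Pi_{n+1}^t$, the continuations $\eta_{t+\cdot}$ are then independent copies of $Y$ started at the points $\eta_t$. By the definition of $u_z$, their joint contribution to $Z_{n+1}$ has conditional Laplace transform $e^{-W_{n+1}}$ at $z$. Multiplying the two transforms, we get

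$$\mathbf E\big[e^{-zZ_{n+1}}\,\big|\,\mathcal H_n,\Pi_{n+1}^t\big]=e^{-k(z)Z_n-W_{n+1}}.\tag{7}$$

Now consider the $\mathcal H_n$-measurable variables

$$M_n:=\exp\big(-\lambda(Z_0+\dots+Z_{n-1})-zZ_n\big),\qquad n\ge0.$$

Since $\lambda+k(z)=z$, equation (7) gives $\mathbf E[M_{n+1}\mid\mathcal H_n,\Pi_{n+1}^t]=M_ne^{-W_{n+1}}$. Given $\mathcal H_n$, the process $\Pi_{n+1}^t$ is Poisson with an intensity determined by $\alpha_n|_{[0,t]}$, and hence by $\Pi_n^t$. So $\Pi_{n+1}^t$ and $\mathcal H_n$ are conditionally independent given $\mathcal G_n$. Consequently,

$$\mathbf E[M_{n+1}\mid\mathcal G_{n+1}]=e^{-W_{n+1}}\,\mathbf E[M_n\mid\mathcal G_{n+1}]=e^{-W_{n+1}}\,\mathbf E[M_n\mid\mathcal G_n].$$

The Markov property of $Y$ gives $\mathbf E[M_0\mid\mathcal G_0]=e^{-W_0}$. By induction,

$$\mathbf E[M_n\mid\mathcal G_n]=e^{-(W_0+\dots+W_n)}.\tag{8}$$

If $Z(t)=\sum_nZ_n$ is finite, then $Z_n\to0$. If it is infinite, then $M_n\to0$. In both cases $M_n\to e^{-\lambda Z(t)}$, and $0\le M_n\le1$. The $\mathcal G_n$ generate $\mathcal F_t$, so (6) turns (8) into (4). ∎

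## 5 Emigration from a single island

We recall two formulas from Section 15.3 of Karlin and Taylor [9]. For $0<l<y<b<\infty$,

$$\mathbf P^y(T_b<T_l)=\frac{S(y)-S(l)}{S(b)-S(l)},\tag{9}$$

$$\mathbf E^y\int_0^{T_l\wedge T_b}a(Y_r)\,dr=\int_l^b\frac{\big(S(y\wedge w)-S(l)\big)\big(S(b)-S(y\vee w)\big)}{S(b)-S(l)}\,a(w)\,m(dw).\tag{10}$$

**Lemma 5.1.** *Assume 2.1, 2.2 and 2.3. Then $\inf s>0$, $\mathbf E^yA(Y)\le\theta S(y)$ for all $y\ge0$, and $\int A\,dQ=\theta$. Moreover, Assumption 4.1 holds.*

*Proof.* By Assumption 2.1, $h(y)/y$ is bounded above on $(0,\infty)$. So $h\le ca$ for some $c>0$, and

$$\Big(\frac1s\Big)'=\frac{h-a}{gs}\le c\,\frac a{gs}.$$

Integration gives $1/s\le1+c\theta$. Thus $\inf s>0$ and $S(\infty)=\infty$.

Let $l\downarrow0$ and $b\uparrow\infty$ in (10). Then $T_l\wedge T_b\uparrow T_0$, and the fraction increases to $S(y\wedge w)$. As $a(Y)$ vanishes after $T_0$, monotone convergence yields

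$$\mathbf E^yA(Y)=\int_0^\infty S(y\wedge w)\,a(w)\,m(dw)\le\theta S(y).\tag{11}$$

For $y=0$ this is trivial.

For every excursion, $T_\varepsilon\downarrow0$ as $\varepsilon\downarrow0$. Hence $\int_{T_\varepsilon}^\infty a(\chi_r)\,dr\uparrow A(\chi)$, where the integral is zero if $T_\varepsilon=\infty$. By (Q), (11) and monotone convergence,

$$\int A\,dQ=\lim_{\varepsilon\downarrow0}\frac{\mathbf E^\varepsilon A(Y)}{S(\varepsilon)}=\lim_{\varepsilon\downarrow0}\int_0^\infty\Big(1\wedge\frac{S(w)}{S(\varepsilon)}\Big)a(w)\,m(dw)=\theta.$$

This proves Assumption 4.1(a).

For (b), restrict both integrals to $\{T_\varepsilon\le t\}$ and condition on the path up to $T_\varepsilon$. The restricted integrals agree by (Q) and the Markov property of $Y$ at time $t-T_\varepsilon$. Let $\varepsilon\downarrow0$ and use monotone convergence. ∎

The following bounds connect the right-hand side of (4) with the total mass.

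**Lemma 5.2.** *Assume 2.1, 2.2 and 2.3. For every $z>0$ there is a $\delta>0$ such that*

$$\delta\,(y\wedge1)\le u_z(y)\le z\theta S(y)\qquad\text{for all }y\ge0.$$

*Proof.* Jensen's inequality gives $u_z(y)\le z\,\mathbf E^yA(Y)\le z\theta S(y)$. For the lower bound, the strong Markov property gives

$$u_z(y)\ge1-e^{-u_z(y)}=\mathbf E^y\big[1-e^{-zA(Y)}\big]\ge\mathbf P^y(Y\text{ visits }1)\;\mathbf E^1\big[1-e^{-zA(Y)}\big].$$

The last factor is a positive constant. If $y\ge1$, then $Y$ visits $1$ almost surely, because a path which stays above $1$ has $A=\infty$. If $0<y<1$, then (9) with $b=1$ and $l\downarrow0$ shows that the probability is at least $S(y)/S(1)\ge y\,(\inf s)/S(1)$. ∎

## 6 Extinction and survival. Proof of Theorem 1

By Lemma 5.1, the results of Section 4 apply. Since $c_1y\le a(y)\le c_2y$,

$$D:=\{V_\infty=0\}=\Big\{\int_0^\infty V_r\,dr<\infty\Big\}=\{Z(0)<\infty\}.$$

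We first compute $\mathbf P^x(D)$. Every excursion has $A>0$, and $\int A\,dQ=\theta\in(0,\infty)$. So the function

$$\frac{k(z)}z=\int\frac{1-e^{-zA}}z\,dQ$$

is strictly decreasing on $(0,\infty)$. By dominated convergence it is continuous, with limit $\theta$ at zero and limit $0$ at infinity. Therefore $k$ has exactly one positive fixed point if $\theta>1$, and none otherwise. In either case $\lambda=z-k(z)$ is positive for $z>q$ and tends to zero as $z\downarrow q$. Lemma 4.2 with $t=0$ reads

$$\mathbf E^xe^{-\lambda Z(0)}=\mathbf E^xe^{-zA(Y)},\qquad z>q.$$

Let $z\downarrow q$. As $A(Y)<\infty$ almost surely, we obtain $\mathbf P^x(D)=\mathbf E^xe^{-qA(Y)}$, which is (5).

Next we prove convergence. Fix $z>q$ and put $W(t):=\sum_{\eta\in\mathcal V}u_z(\eta_t)$. On $D$ we have $Z(t)\to0$. On $D^c$, Lemma 4.1 shows that almost surely $Z(t)=\infty$ for all $t$. Thus $e^{-\lambda Z(t)}\to\mathbf 1_D$ almost surely and in $L^1$. The event $D$ belongs to $\sigma(\bigcup_t\mathcal F_t)$, because $Z(0)$ is the limit of the $\mathcal F_t$-measurable variables $\sum_n\int_0^t\alpha_n(r)\,dr$. Lemma 4.2 and (6) now give

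$$e^{-W(t)}=\mathbf E^x\big[e^{-\lambda Z(t)}\,\big|\,\mathcal F_t\big]\longrightarrow\mathbf 1_D\qquad\text{in }L^1\text{ as }t\to\infty.\tag{12}$$

Let $0<\varepsilon<1$ and $0<K<\infty$. The lower bound of Lemma 5.2 implies

$$W(t)\ge\delta\sum_{\eta\in\mathcal V}(\eta_t\wedge1)\ge\delta\,(V_t\wedge1).$$

If $V_t\le K$, then every island has mass at most $K$, and the upper bound implies $W(t)\le C_K:=z\theta K\max_{[0,K]}s$. By (12),

$$\mathbf P^x(D,\,V_t>\varepsilon)\le\mathbf P^x\big(D,\,W(t)\ge\delta\varepsilon\big)\longrightarrow0,$$

$$\mathbf P^x(D^c,\,V_t\le K)\le\mathbf P^x\big(D^c,\,W(t)\le C_K\big)\longrightarrow0.$$

Hence $V_t\to V_\infty$ in probability.

Finally, if $x>0$, then $A(Y)>0$ almost surely. So the probability in (5) equals one if and only if $q=0$, that is, if and only if $\theta\le1$. ∎

## References

[1] J. Bertoin (2010). A limit theorem for trees of alleles in branching processes with rare neutral mutations. *Stochastic Process. Appl.* 120, 678–697.

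[2] P. J. Fitzsimmons and K. Yano (2008). Time change approach to generalized excursion measures, and its application to limit theorems. *J. Theoret. Probab.* 21, 246–265.

[3] M. Hutzenthaler (2009). The Virgin Island Model. *Electron. J. Probab.* 14, 1117–1161. arXiv:0802.3145.

[4] M. Hutzenthaler (2012). Interacting diffusions and trees of excursions: convergence and comparison. *Electron. J. Probab.* 17. arXiv:1104.1060.

[5] M. Hutzenthaler and A. Wakolbinger (2007). Ergodic behavior of locally regulated branching populations. *Ann. Appl. Probab.* 17, 474–501.

[6] N. Ikeda and S. Watanabe (1981). *Stochastic Differential Equations and Diffusion Processes.* North-Holland.

[7] P. Jagers (1992). Stabilities and instabilities in population dynamics. *J. Appl. Probab.* 29, 770–780.

[8] M. Jiřina (1958). Stochastic branching processes with continuous state space. *Czechoslovak Math. J.* 8, 292–313.

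[9] S. Karlin and H. M. Taylor (1981). *A Second Course in Stochastic Processes.* Academic Press.

[10] G. Last and M. Penrose (2018). *Lectures on the Poisson Process.* Cambridge University Press.

[11] J. Neveu (1988). Multiplicative martingales for spatial branching processes. In *Seminar on Stochastic Processes, 1987.* Birkhäuser.

[12] R. Otter (1949). The multiplicative process. *Ann. Math. Statist.* 20, 206–224.

[13] E. Pardoux and A. Wakolbinger (2011). From exploration paths to mass excursions – variations on a theme of Ray and Knight. In *Surveys in Stochastic Processes.* European Mathematical Society.

[14] J. Pitman and M. Yor (1982). A decomposition of Bessel bridges. *Z. Wahrsch. Verw. Gebiete* 59, 425–457.
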